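# Normal approximation in total variation for random minimum spanning trees on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov, Otto and Yambartsev found the limiting mean length of the random minimum spanning tree of a complete bipartite graph. We strengthen this to a central limit theorem in total variation, with an explicit variance and a nearly optimal error term for the mean. The same holds for every well-connected dense graph sequence with a graphon limit. The main tool is a normal approximation bound valid on every finite connected graph. It gives the rate $n^{-1/2}$ on edge-transitive graphs, on graphs of bounded average degree and on well-connected dense graphs. For exponential lengths it also gives a necessary and sufficient condition for asymptotic normality.

## 1. Introduction

Let $G=(V,E)$ be a finite connected loopless multigraph with $n\ge2$ vertices and independent edge lengths $\ell_e\ge0$. Let $\mathcal T$ be its minimum spanning tree and $L$ the length of $\mathcal T$. Put
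$$\sigma^2=\operatorname{Var}L,\qquad \Delta=d_{TV}\big((L-\mathbb EL)/\sigma,\ \mathcal N(0,1)\big).$$

The main theorem of Kovchegov, Otto and Yambartsev [KOY] concerns $K_{a,b}$ with uniform $[0,1]$ lengths, where $a=\alpha N+o(\sqrt N)$ and $b=\beta N+o(\sqrt N)$. With $\gamma=\alpha/\beta$, it states that
$$\mathbb EL\longrightarrow\mu_\gamma:=\gamma+\frac1\gamma+\sum_{i,j\ge1}\frac{(i+j-1)!}{i!\,j!}\,\frac{\gamma^i\,i^{j-1}j^{i-1}}{(i+\gamma j)^{i+j}}.\tag{1}$$
They list the central limit theorem and the lower-order terms as open problems.

### Previous results

The best results I know of are the following.

* **First order.** Frieze [F] treated $K_n$, and Frieze and McDiarmid [FM] treated regular blow-ups. Kovchegov and Otto [KO] extended (1) to multipartite graphs. Hladký and Viswanathan [HV] proved convergence in probability for robust dense sequences converging to any kernel. These theorems give no rate. For $K_n$, the expansion of the mean is known to order $n^{-4/3}$ [CFIJS].
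* **Fluctuations on dense graphs.** Janson [J] proved the central limit theorem for $K_n$, and Wästlund [W] evaluated the variance constant as $6\zeta(4)-4\zeta(3)$. Bhamidi, Budhiraja and Sakanaveeti [BBS] proved a central limit theorem for exponential lengths on dense graphs driven by a strictly positive kernel with finitely many types. These theorems also give no rate.
* **Rates.** Chatterjee and Sen [CS] treated boxes $[-R,R]^d\subset\mathbb Z^d$. For uniform lengths their Kolmogorov bound is $o(R^{-1/6}\log^{1/4}R)$. They obtain $R^{-d/2+\varepsilon}$ when the distribution function of the lengths jumps over $p_c$, and they leave the optimal rate open. They also prove a central limit theorem without a rate on Følner subgraphs of transitive graphs.

### New results

Suppose $\ell_e$ has a density $p_e$ on $[0,z_e)$, where $z_e\le\infty$ and $S_e(t)=\mathbb P(\ell_e>t)>0$ for $t<z_e$. Let $w_e=p_e/S_e$ be its hazard rate. For $A\ge1$, call the lengths **$A$-regular with rates $c_e>0$** if
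$$c_e\le w_e(s)\le Aw_e(t)\quad(0\le s\le t<z_e),\qquad w_e(t)\le Ac_e\quad\big(t\le 1/(Ac_e)\big).\tag{2}$$
Exponential lengths of arbitrary rates $c_e$ satisfy (2) with $A=1$. Uniform lengths on $[0,1/c_e]$ satisfy it with $A=2$. Any density on $[0,1]$ bounded away from $0$ and $\infty$ satisfies it for some $A$.

**Theorem 1 (all graphs).** Let the lengths be $A$-regular and let $\pi_e=\mathbb P(e\in\mathcal T)$. With constants depending only on $A$,
$$\sigma^2\asymp\sum_e\frac{\pi_e^3}{c_e^2},\qquad \Delta\le \frac C\sigma\,\max_e\frac{\pi_e}{c_e}.$$

Write $c(U,U')$ for the sum of $c_e$ over the edges between $U$ and $U'$. Let $\lambda=\min_{\emptyset\ne U\ne V}c(U,U^c)$ be the minimum cut.

**Corollary 2.** Let the lengths be $A$-regular. In (i) and (ii) assume also that they are i.i.d. with $c_e=1$. The constant $C$ depends only on $A$.

1. (i) If $G$ is edge-transitive, then $\Delta\le C/\sqrt n$.
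2. (ii) If $G$ has average degree $\bar d$, then $\Delta\le C\bar d\,n^{-1/2}\min\{1,(\log n)/\lambda\}$.
3. (iii) Always $\Delta\le C(\lambda\sigma)^{-1/3}$. Along any sequence of graphs with exponential lengths, $(L-\mathbb EL)/\sigma$ converges in law to $\mathcal N(0,1)$ if and only if $\lambda\sigma\to\infty$.

Part (i) covers $K_n$, all $K_{a,b}$ and hypercubes. On lattice boxes, (ii) gives $O(R^{-d/2})$ in total variation. The order $n^{-1/2}$ cannot be improved in general: on a star with i.i.d. exponential lengths, $L$ is a Gamma variable and $\Delta\asymp n^{-1/2}$.

For dense graphs we identify the constants, under the following condition.

**(D)** The graph $G$ is simple. The lengths are $A$-regular, with $c_e\le1$ and $w_e(t)\le c_e(1+At)$ for $t\le1/A$. The graph is $\rho$-robust in the sense of [HV]: $c(U,U^c)\ge\rho|U||U^c|$ for all $U\subset V$.

The condition on the lengths holds in the uniform and exponential cases. Let $W_G$ be the step kernel on $[0,1]^2$ with entries $c_{uv}$, where $c_{uv}=0$ for non-edges.

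For a symmetric kernel $W:[0,1]^2\to[0,1]$, write $Wf(x)=\int W(x,y)f(y)\,dy$. Consider the branching process of [BJR], in which the children of a type $x$ individual form a Poisson process of intensity $tW(x,y)\,dy$. Let $B_x(t)$ be its total size when started from type $x$, and let $q_t(x)=\mathbb P(B_x(t)<\infty)$. With inner products in $L^2[0,1]$, define
$$\mu(W)=\int_0^\infty\!\!\int_0^1\mathbb E\frac1{B_x(t)}\,dx\,dt,$$
$$\Sigma^2(W)=2\iint_{0<s<t}\Big(\langle q_t,1-q_s\rangle+s\,\langle q_t,W(q_s-\tfrac12q_t)\rangle\Big)\,ds\,dt.$$
The constant $\mu(W)$ is the one found in [HV].

**Theorem 3 (dense graphs).** Assume (D). The constant $C$ depends only on $A$ and $\rho$.

* (a) $\Delta\le C/\sqrt n$.
* (b) $|\mathbb EL-\mu(W_G)|\le C(\log n)^2/n$.
* (c) Suppose $n\to\infty$ with $A,\rho$ fixed, and $W_G\to W$ in cut distance. Then $n\sigma^2\to\Sigma^2(W)\in(0,\infty)$. Consequently $\sqrt n\,(L-\mu(W_G))\to\mathcal N(0,\Sigma^2(W))$ in total variation.

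**Corollary 4 (improvement of (1)).** Let $G=K_{a,b}$ with uniform $[0,1]$ lengths, and let $n=a+b$.

* For all $a,b\ge1$, $\Delta\le C/\sqrt n$ with an absolute constant $C$.
* Uniformly for $a/b$ in compact subsets of $(0,\infty)$, $\mathbb EL=\mu_{a/b}+O((\log n)^2/n)$.
* Under the hypotheses of (1), $\sqrt N(L-\mu_\gamma)\to\mathcal N(0,\Sigma^2_{\alpha,\beta})$ in total variation, where
$$\Sigma_{\alpha,\beta}^2=2\iint_{0<s<t}\Big(\alpha x_t(1-x_s)+\beta y_t(1-y_s)+\alpha\beta s\,(x_sy_t+y_sx_t-x_ty_t)\Big)ds\,dt.$$
Here $(x_t,y_t)$ is the smallest solution in $[0,1]^2$ of $x=\exp(-\beta t(1-y))$, $y=\exp(-\alpha t(1-x))$.

The papers [HV] and [CS] allow some length distributions outside (2), and I make no claim for those. For $K_n$ with uniform lengths, the error in Theorem 3(b) has exact order $1/n$ by [CFIJS], so at most the logarithms can be removed.

**Method.** We construct a Stein kernel for $L$, in the sense of [CPU], by revealing the edges in order of length. Lemma 6 shows that the total effect of all edges on the connection time of a given edge is bounded. This controls the variance of the kernel without any percolation estimate. The use of monotonicity of expected remaining times is in the spirit of Aldous [A]. Section 4 uses the ghost-field transform of percolation theory [AB]. Section 5 computes covariances of small components, as Janson [J] did for $K_n$.

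## 2. Proof of Theorem 1

In this section constants depend only on $A$. Set $w_e(t)=0$ for $t\ge z_e$.

### 2.1. Preliminaries

Let $X_t=\{e:\ell_e\le t\}$, and let $\kappa(X)$ be the number of components of $(V,X)$. Kruskal's algorithm gives the standard identity
$$L=\int_0^\infty(\kappa(X_t)-1)\,dt.\tag{3}$$
Say that $X$ *spans* $e$ if it connects the ends of $e$. Let $T_e$ be the first time $X_t$ spans $e$, and let $R_e\le\infty$ be the first time $X_t\setminus\{e\}$ does. Then $T_e=\min(\ell_e,R_e)$, and almost surely $e\in\mathcal T$ exactly when $\ell_e<R_e$. By (3), $L-T_e$ does not depend on $\ell_e$.

If a random function $J$ depends only on the lengths other than $\ell_e$, then integrating out $\ell_e$ gives
$$\mathbb E[J(\ell_e);\,e\in\mathcal T]=\mathbb E\int_0^{T_e}J(u)\,w_e(u)\,du.\tag{4}$$
Put
$$m_e=\mathbb ET_e,\qquad H=\max_em_e,\qquad Q=\mathbb E\sum_{e\in\mathcal T}\ell_e^2=\sum_e\int_0^\infty t^2w_e(t)\,\mathbb P(T_e>t)\,dt.$$

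Let $\mathbb E_t$ denote conditional expectation given $(X_s)_{s\le t}$. For a function $\Psi$ of the lengths, let $D_{e,t}\Psi$ be $\Psi$ minus its value after $\ell_e$ is replaced by $\min(\ell_e,t)$. For square-integrable $\Psi,\Psi'$,
$$\operatorname{Cov}(\Psi,\Psi')=\sum_e\int_0^\infty w_e(t)\,\mathbb E\big[(\mathbb E_tD_{e,t}\Psi)(\mathbb E_tD_{e,t}\Psi')\big]\,dt.\tag{5}$$
This is the covariance identity of Last and Penrose [LP, Theorem 1.5]. To apply it, realize $\ell_e$ as the first point of a Poisson process of intensity $w_e(t)\,dt$ on $[0,z_e)$, and order all points by time.

Suppose $t<z_e$ for all $e\notin X$. Let $\mathbb E_{X,t}$ denote expectation when the edges of $X$ have length $0$ and the other edges are independent and conditioned to be longer than $t$. Define
$$h_e(X,t)=\mathbb E_{X,t}(T_e-t)_+,\qquad h_e(t)=h_e(X_t,t).$$
The function $h_e(X,t)$ is nonincreasing in $X$ and vanishes if $X$ spans $e$. Since $D_{e,t}L=(T_e-t)_+$, identity (5) gives
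$$\sigma^2=\sum_e\int_0^\infty w_e(t)\,\mathbb E[h_e(t)^2]\,dt.\tag{6}$$

**Lemma 5.** We have $h_e(X,t)\le Am_e$, and $\mathbb ET_e^j\le j!A^{j-1}m_e^j$ for $j\ge1$. Moreover
$$\pi_e\asymp c_em_e,\qquad \sigma^2\asymp\sum_ec_em_e^3,\qquad Q\le C\sigma^2.$$

*Proof.* By (2), $w_f(t+u)\ge A^{-1}w_f(u/A)$ whenever $t+u<z_f$. So, conditionally on $\ell_f>t$, the variable $\ell_f-t$ is stochastically dominated by $A\ell_f$. The function $T_e$ is increasing and homogeneous of degree one in the lengths, and $(T_e-t)_+$ is its value at the lengths $(\ell_f-t)_+$. This proves the first claim.

It follows that $\mathbb E(T_e-t)_+\le Am_e\,\mathbb P(T_e>t)$. Multiplying by $t^{j-1}$ and integrating gives $\mathbb ET_e^{j+1}\le(j+1)Am_e\,\mathbb ET_e^j$. This proves the second claim.

Let $t_0=1/(Ac_e)$. By (2), $S_e(t_0)\ge1/3$, so $\mathbb P(R_e>t_0)\le3\,\mathbb P(T_e>t_0)$. Also $\mathbb E\ell_e^j\le j!/c_e^j$. Split according to whether $\ell_e\le t_0$, and use (4) and Markov's inequality. For $j\in\{0,2\}$ this gives
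$$\mathbb E[\ell_e^j;\,e\in\mathcal T]\le Ac_e\,\mathbb ET_e^{j+1}+3t_0^{-j-1}\,\mathbb ET_e^{j+1}\,\mathbb E\ell_e^j\le Cc_em_e^{j+1}.$$
Thus $\pi_e\le Cc_em_e$ and $Q\le C\sum c_em_e^3$. Conversely, (4) gives $\pi_e\ge c_em_e$.

Finally, $h_e(t)\le Am_e\mathbf 1_{\{t<T_e\}}$, and $\mathbb Eh_e(t)\ge(m_e-t)_+$ by Jensen's inequality. Hence (6) yields
$$\tfrac13\sum_ec_em_e^3\le\sigma^2\le A^2\sum_e\pi_em_e^2.\qquad\square$$

### 2.2. The key inequality

Write $X+f=X\cup\{f\}$ and
$$\delta_{ef}(X,t)=h_e(X,t)-h_e(X+f,t)\ge0.$$

**Lemma 6.** For all $f$, $X$ and $t$,
$$\sum_ew_e(t)\,\delta_{ef}(X,t)\le A\,\mathbf 1_{\{X\text{ does not span }f\}}.$$

*Proof.* Let $F(X)=\mathbb E_{X,t}\int_t^\infty(\kappa(X_u)-1)\,du$. Then $h_e(X,t)=F(X)-F(X+e)$, so $\delta_{ef}=\delta_{fe}$. In particular $\delta_{ef}=0$ if $X$ spans $e$ or $f$.

Assume that $X$ does not span $f$, and let $e\notin X$. Work under $\mathbb P_{X,t}$. Let $T^-\le T^+$ be the values of $T_f$ when $\ell_e$ is set to $0$ and to $\infty$. They are independent of $\ell_e$, and $T_f$ is the median of $T^-,\ell_e,T^+$. Therefore
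$$\delta_{fe}(X,t)=\mathbb E_{X,t}\int_t^{\ell_e}\mathbf 1_{\{T^-<u<T^+\}}\,du=\int_t^{z_e}\frac{S_e(u)}{S_e(t)}\,\mathbb P_{X,t}(T^-<u<T^+)\,du.$$
For $t\le u<z_e$, (2) gives $w_e(t)S_e(u)\le Ap_e(u)$. Hence
$$w_e(t)\,\delta_{ef}(X,t)\le A\,\mathbb P_{X,t}(T^-<\ell_e<T^+)\le A\,\mathbb P_{X,t}(T_f=\ell_e).$$
The events $\{T_f=\ell_e\}$ for $e\notin X$ are almost surely disjoint. Summing over $e$ proves the lemma. $\square$

### 2.3. A Stein kernel

Define
$$g_e(t)=\int_0^tw_e(s)h_e(s)\,ds,\qquad \tau=\sum_{e\in\mathcal T}\frac{g_e(\ell_e)}{w_e(\ell_e)}.$$
By (2) and Lemma 5,
$$0\le g_e(t)\le A^2H\,t\,w_e(t)\qquad(t<z_e).\tag{7}$$
So $0\le\tau\le A^2HL$, and $\tau$ is square-integrable. On $[0,\ell_e]$, the function $g_e$ agrees with the function computed from $X_s\setminus\{e\}$, which does not depend on $\ell_e$. We may therefore use $g_e$ in (4).

**Lemma 7.** If $\psi$ is a primitive of a bounded Borel function $\psi'$, then
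$$\mathbb E[(L-\mathbb EL)\psi(L)]=\mathbb E[\tau\psi'(L)].$$
In particular $\mathbb E\tau=\sigma^2$.

*Proof.* Fix $e$ and let $Y=L-T_e$, which does not depend on $\ell_e$. Then
$$D_{e,t}\psi(L)=\int_t^\infty\mathbf 1_{\{u<T_e\}}\psi'(Y+u)\,du.$$
By Fubini's theorem and (4), the term of $e$ in the expansion (5) of $\operatorname{Cov}(L,\psi(L))$ is
$$\mathbb E\int_0^\infty w_e(t)h_e(t)\,D_{e,t}\psi(L)\,dt=\mathbb E\int_0^{T_e}g_e(u)\psi'(Y+u)\,du=\mathbb E\Big[\frac{g_e(\ell_e)}{w_e(\ell_e)}\psi'(L);\,e\in\mathcal T\Big].$$
The integrals converge absolutely by (6). Now sum over $e$. $\square$

**Lemma 8.** $\sqrt{\operatorname{Var}\tau}\le A^3H\sqrt Q+2A^2H\sigma$.

*Proof.* Let
$$v(X,t)=\mathbb E_{X,t}\int_t^\infty\sum_ew_e(s)\,h_e(X_s,s)^2\,ds.$$
Fix a history up to time $t$. For $e\notin X_t$, the conditional form of (4) gives
$$\mathbb E_t\Big[\frac{g_e(\ell_e)}{w_e(\ell_e)};\,e\in\mathcal T\Big]=\mathbb E_t\int_t^\infty\mathbf 1_{\{u<T_e\}}g_e(u)\,du=g_e(t)h_e(t)+\mathbb E_t\int_t^\infty w_e(s)h_e(s)(T_e-s)_+\,ds.$$
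Since $\mathbb E_s(T_e-s)_+=h_e(s)$, summing over $e$ yields
$$\mathbb E_t\tau=\sum_{e\in\mathcal T\cap X_t}\frac{g_e(\ell_e)}{w_e(\ell_e)}+\sum_eg_e(t)\,h_e(X_t,t)+v(X_t,t).$$

This formula also applies to the history in which an edge $f\notin X_t$ is inserted at time $t$. The insertion changes no $g_e(s)$ with $s\le t$. It adds $f$ to the first sum exactly when $t<T_f$, and it replaces $X_t$ by $X_t+f$. Subtracting the two formulas gives
$$\mathbb E_tD_{f,t}\tau=-\mathbf 1_{\{t<T_f\}}\frac{g_f(t)}{w_f(t)}+\sum_eg_e(t)\,\delta_{ef}(X_t,t)+\big(v(X_t,t)-v(X_t+f,t)\big).$$

The first two terms have opposite signs. By (7) and Lemma 6, each has absolute value at most $A^3Ht\,\mathbf 1_{\{t<T_f\}}$.

For the last term, couple the two processes as $X_s$ and $X_s+f$. By Lemmas 5 and 6,
$$0\le\sum_ew_e(s)\big(h_e(X_s,s)^2-h_e(X_s+f,s)^2\big)\le2AH\sum_ew_e(s)\,\delta_{ef}(X_s,s)\le2A^2H\,\mathbf 1_{\{s<T_f\}}.$$
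Integrating over $s>t$ and taking $\mathbb E_t$ shows that the last term lies in $[0,2A^2Hh_f(t)]$. Thus
$$|\mathbb E_tD_{f,t}\tau|\le A^3Ht\,\mathbf 1_{\{t<T_f\}}+2A^2H\,h_f(t).$$
Insert this bound in (5). Minkowski's inequality, the formula for $Q$ and (6) give the lemma. $\square$

*Proof of Theorem 1.* For a Borel set $B$ and a standard normal $Z$, Stein's equation
$$\psi'(x)-x\psi(x)=\mathbf 1_B(x)-\mathbb P(Z\in B)$$
has a solution with $|\psi'|\le2$ [CGS, Lemma 2.4]. Apply Lemma 7 to $x\mapsto\psi((x-\mathbb EL)/\sigma)$, and then use Lemmas 8 and 5:
$$\Delta\le2\,\mathbb E|1-\tau/\sigma^2|\le\frac{2\sqrt{\operatorname{Var}\tau}}{\sigma^2}\le\frac{CH}\sigma.\tag{8}$$
Both claims now follow from Lemma 5, since $m_e\asymp\pi_e/c_e$. $\square$

## 3. Proofs of Corollary 2 and Theorem 3(a)

Since $\sum_e\pi_e=n-1$, Theorem 1 and Hölder's inequality give
$$\sigma^2\ge C^{-1}(n-1)^3\Big/\Big(\sum_ec_e\Big)^2.\tag{9}$$
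Let $\Theta=\max_eT_e$ be the time at which $(V,X_t)$ becomes connected.

*Corollary 2(i).* All the $\pi_e$ equal $(n-1)/|E|$. Substitute this in Theorem 1.

*Corollary 2(ii).* When there are $j$ components, they merge at total rate at least $j\lambda/2$. So
$$H\le\mathbb E\Theta\le\sum_{j=2}^n\frac2{j\lambda}\le\frac{2\log n}\lambda.$$
Also $H\le C\max_e\pi_e\le C$. Now use (8) and (9).

*Corollary 2(iii).* Just before time $\Theta$ there are two components, and every edge between them has $T_e=\Theta$. Hence, by Lemma 5,
$$\lambda H^3\le\lambda\,\mathbb E\Theta^3\le\sum_ec_e\,\mathbb ET_e^3\le C\sigma^2.$$
With (8), this proves the bound on $\Delta$ and the sufficiency of $\lambda\sigma\to\infty$.

For necessity, let the lengths be exponential. With probability $\exp(-\lambda u)$, all edges of a fixed minimum cut are longer than $u$. By memorylessness, conditioning on this event amounts to adding $u$ to each of their lengths. Every spanning tree meets the cut, so
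$$\mathbb P(L>x+u)\ge\exp(-\lambda u)\,\mathbb P(L>x).$$
Suppose the central limit theorem holds and $\lambda\sigma\le M$ along a subsequence. Take $x=\mathbb EL$ and $u=z\sigma$. In the limit, $\mathbb P(Z>z)\ge\frac12\exp(-Mz)$ for all $z>0$, which is false.

*Theorem 3(a).* Condition (D) forces $\rho\le1$. Until some component has at least $(1-\rho/4)n$ vertices, components merge at total rate at least
$$\frac12\sum_{U\text{ component}}\rho|U|\cdot\frac{\rho n}4=\frac{\rho^2n^2}8.$$
There are fewer than $n$ mergers, so this phase has mean duration at most $8/(\rho^2n)$. Afterwards, any vertex outside that component joins it at rate at least $\rho(n-1)-\rho n/4\ge\rho n/4$. Hence $H\le16/(\rho^2n)$. Together with (9) and Lemma 5, this gives
$$H\le C/n,\qquad \sigma^2\asymp1/n,\qquad Q\le C/n.\tag{10}$$
Now apply (8). $\square$

## 4. The mean: proof of Theorem 3(b)

From here on, constants depend on $A$ and $\rho$, and we may assume that $n$ is large. Let $\mathcal G(t)=(V,X_{t/n})$, and let $\mathcal C_v(t)$ be the component of $v$ in $\mathcal G(t)$.

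In this section $W=W_G$, and we identify types with vertices, so that $(Wf)_u=\frac1n\sum_xc_{ux}f_x$. Robustness gives $\rho/2\le W1\le1$. A Poisson Galton–Watson process of mean $m$ dies out with probability at most $\exp(1-m/2)$. By comparison with it,
$$q_t\le\exp(1-\rho t/4).\tag{11}$$
For $\theta>0$, set $r_u=r_u(t,\theta)=1-\mathbb E\exp(-\theta B_u(t))$. Conditioning on the first generation gives
$$1-r_u=\exp\big(-\theta-t(Wr)_u\big).\tag{12}$$

**Lemma 9.** We have $\max r\le C\min r$, uniformly in $t$ and $\theta$.

*Proof.* If $t\le1/2$, then (12) gives $\max r\le\min(1,2\theta)$ and $\min r\ge\frac12\min(1,\theta)$.

Let $t>1/2$. Then (12) gives $r\ge Wr/3$. Put $m=\min r>0$, $M=24/\rho^2$ and $U_j=\{u:r_u\le M^jm\}$. For $u\in U_j$, the inequality $(Wr)_u\le3r_u$ implies $c(\{u\},U_{j+1}^c)\le3n/M$. Therefore
$$\rho|U_j||U_j^c|\le c(U_j,U_j^c)\le|U_j|\big(|U_{j+1}\setminus U_j|+3n/M\big).$$
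This gives $|U_{j+1}^c|\le(1-\rho)|U_j^c|+3n/M$. So $|U_j^c|<\rho n/4$ for some $j$ depending only on $\rho$.

Let $\bar r$ be the average of $r$. The function $Wr$ is at most $\bar r$ and has average at least $\rho\bar r/2$. Hence at least $\rho n/4$ vertices $u$ satisfy $(Wr)_u\ge\rho\bar r/4$, and so $r_u\ge\rho\bar r/12$. One of them lies in $U_j$, which gives $\bar r\le Cm$.

Since $\rho m/2\le Wr\le\bar r$, we obtain $\max Wr\le C\min Wr$. The map $y\mapsto1-\exp(-\theta-ty)$ is nonnegative, increasing and concave on $[0,\infty)$. By (12), the same ratio bound holds for $r$. $\square$

Let $t_*=6\rho^{-1}\log n$.

**Lemma 10.** There is a constant $C_1$ with the following property. Put $\eta=C_1(\log n)/n$ and $\varepsilon=\eta(1+1/\theta)$. For $t\le t_*$ and $\varepsilon\le1/2$,
$$1-r_v((1+\eta)t,\theta)\le\mathbb E\exp(-\theta|\mathcal C_v(t)|)\le1-r_v((1-\varepsilon)t,\theta)+\frac{\exp(-\theta)}n.$$

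*Proof.* By (D), the edge $ux$ belongs to $\mathcal G(t)$ with probability
$$\hat p_{ux}=\frac{c_{ux}t}n\Big(1+O\Big(\frac{\log n}n\Big)\Big).$$
Explore $\mathcal C_v(t)$, starting with $v$ active. At each step choose an active vertex $u$, reveal its edges to undiscovered vertices, activate the new neighbours and deactivate $u$. For a parameter $t'$, let $r=r(t',\theta)$ and define
$$M_j=\exp(-\theta j)\prod_{x\text{ active after }j\text{ steps}}(1-r_x).$$
Then $M_0=1-r_v$, and the final value is $\exp(-\theta|\mathcal C_v(t)|)$. By (12), the conditional mean of $M_{j+1}/M_j$ is
$$\exp\big(t'(Wr)_u\big)\prod_{x\text{ undiscovered}}(1-\hat p_{ux}r_x).\tag{13}$$
For $t'=(1+\eta)t$ and $C_1$ large, (13) is at least $1$. Then $M$ is a submartingale, which proves the lower bound.

For the upper bound let $k=\lceil\theta^{-1}\log n\rceil$. Lemma 9 gives $\max r\le C(Wr)_u$. So, while at most $k$ vertices have been discovered,
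$$\frac1n\sum_{x\text{ undiscovered}}c_{ux}r_x\ge(1-Ck/n)(Wr)_u.$$
For $t'=(1-\varepsilon)t$ and $C_1$ large, (13) is then at most $1$. Stop when the exploration ends or when more than $k$ vertices have been discovered. Optional stopping gives
$$\mathbb E\big[\exp(-\theta|\mathcal C_v(t)|);\,|\mathcal C_v(t)|\le k\big]\le1-r_v.$$
The complementary event contributes at most $\exp(-\theta(k+1))\le\exp(-\theta)/n$. $\square$

We now prove Theorem 3(b). For $t\ge t_*$, a union bound over cuts gives
$$\mathbb P(\mathcal G(t)\text{ is disconnected})\le\sum_{1\le k\le n/2}n^k\exp(-\rho kt/2)\le2n\exp(-\rho t/2).$$
The number of components of $\mathcal G(t)$ is $\sum_v1/|\mathcal C_v(t)|$, and $1/x=\int_0^\infty\exp(-\theta x)\,d\theta$. So (3) gives
$$\mathbb EL=\int_0^\infty\!\!\int_0^{t_*}\frac1n\sum_v\mathbb E\exp(-\theta|\mathcal C_v(t)|)\,dt\,d\theta+O\Big(\frac{\log n}n\Big).\tag{14}$$
Likewise $\mu(W)=\int_0^\infty I(\theta)\,d\theta$, where by (11)
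$$I(\theta):=\int_0^\infty\frac1n\sum_v\big(1-r_v(t,\theta)\big)\,dt\le C\exp(-\theta).$$

The range $\theta<4\eta$ contributes $O((\log n)^2/n)$ to both integrals. For $\theta\ge4\eta$ we have $\varepsilon\le1/2$. Integrate Lemma 10 over $t\le t_*$, rescale $t$, and bound the tail beyond $t_*$ by (11). This shows that the inner integral in (14) equals $I(\theta)+O(\varepsilon\exp(-\theta))$. Finally,
$$\int_{4\eta}^\infty\eta\,(1+1/\theta)\exp(-\theta)\,d\theta=O\big((\log n)^2/n\big).\qquad\square$$

## 5. The variance: proof of Theorem 3(c)

Fix $K$ and let $n$ be large in terms of $K$. Call a component *small* if it has at most $K$ vertices, and *large* otherwise. Let $Z_K(t)$ count the small components of $\mathcal G(t)$, and put
$$L_K=\frac1n\int_0^\infty Z_K(t)\,dt.$$

**Step 1: $\operatorname{Var}(L-L_K)\le CK^{-2/3}/n$.**

By (3), $L-L_K$ is the integral over $u$ of the number of large components of $(V,X_u)$ minus one. Let $Y_e$ be the Lebesgue measure of the set of $u$ for which adding $e$ to $X_u$ would change that number. The change is $\pm1$, and it can occur only when $u<T_e$. Hence
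$$|D_{e,t}(L-L_K)|\le\min\{Y_e,(T_e-t)_+\}.$$
By Lemma 5,
$$\big(\mathbb E_tD_{e,t}(L-L_K)\big)^2\le\min\big\{AH\,\mathbb E_tY_e,\ A^2H^2\mathbf 1_{\{t<T_e\}}\big\}.$$

The number of large components increases at most $n/K$ times, because each increase moves more than $K$ vertices out of small components. So it changes at most $2n/K$ times. An absent edge $e$ arrives at rate at least $c_e$, and therefore $\sum_ec_e\mathbb EY_e\le2n/K$.

Let $t_1=K^{1/3}/n$. In (5), use the first bound for $t\le t_1$, where $w_e\le Ac_e$, and use the second bound for $t>t_1$. By (10),
$$\operatorname{Var}(L-L_K)\le A^2Ht_1\frac{2n}K+\frac{A^2H^2Q}{t_1^2}\le\frac{CK^{-2/3}}n.$$

**Step 2: covariances of small components.**

In this step constants may also depend on $K$. Let $s\le t$. For vertex sets $U,U'$ of sizes $k,k'\le K$, let $P_U(s)$ be the probability that $U$ is a component of $\mathcal G(s)$. Let $P_{U,U'}$ be the probability that, in addition, $U'$ is a component of $\mathcal G(t)$.

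If the sets meet, then $P_{U,U'}=0$ unless $U\subset U'$. If they are disjoint, then $P_{U,U'}=P_U(s)P_{U'}(t)/\Pi$, where $\Pi$ is the product of $S_e(s/n)$ over the edges between them. Hence $\operatorname{Cov}(Z_K(s),Z_K(t))=J_1-J_2+J_3$, where
$$J_1=\sum_{U\subset U'}P_{U,U'},\qquad J_2=\sum_{U\cap U'\ne\emptyset}P_U(s)P_{U'}(t),\qquad J_3=\sum_{U\cap U'=\emptyset}P_{U,U'}(1-\Pi).$$

A component must contain a spanning tree and have no outgoing edge. So $P_{U'}(t)\le C(t/n)^{k'-1}\exp(-\rho t/2)$. For disjoint sets, likewise, $P_{U,U'}\le C(t/n)^{k+k'-2}\exp(-\rho t/2)$, and $1-\Pi\le Ct/n$. Also $J_1\le K\sum_{U'}P_{U'}(t)$. Summing these bounds gives
$$n^{-1}\big|\operatorname{Cov}(Z_K(s),Z_K(t))\big|\le C(1+t)^{2K}\exp(-\rho t/2).\tag{15}$$

Now fix $s,t$. For the kernel $W_G$, put $\varphi_{k,t}(x)=\mathbb P(B_x(t)=k)$ and $q_t^K=\sum_{k\le K}\varphi_{k,t}$. Explorations from one or two vertices, stopped after more than $K$ vertices are found, can be coupled with independent branching processes with failure probability $O(1/n)$. Indeed, replacing an edge indicator by a Poisson variable of mean $c_et/n$ costs $O(n^{-2})$, and a repeated type has probability $O(1/n)$.

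The sum $J_1$ is the expected number of components of $\mathcal G(s)$ inside small components of $\mathcal G(t)$. The expected number of small components containing a cycle is $O(1)$. Inside a tree, the number of components is the number of vertices minus the number of edges. Counting the vertices, and the edges present at time $s$, gives
$$J_1/n=\langle1,q_t^K\rangle-\frac s2\sum_{k+l\le K}\langle\varphi_{k,t},W_G\varphi_{l,t}\rangle+O(1/n).$$

In $J_2$, the pairs with $|U\cap U'|\ge2$ contribute $O(1)$. Summing over the common vertex gives
$$J_2/n=\langle q_s^K,q_t^K\rangle+O(1/n).$$

In $J_3$, each summand equals $P_U(s)P_{U'}(t)\big(\frac sn\sum_{u\in U,v\in U'}c_{uv}+O(n^{-2})\big)$. Extending this sum to intersecting pairs changes it by $O(1)$. So
$$J_3/n=s\langle q_s^K,W_Gq_t^K\rangle+O(1/n).$$

**Step 3: passage to the limit.**

After measure-preserving relabellings, $\|W_G-W\|_\square\to0$. If $f_n\to f$ in $L^1$ and $f$ is bounded, then
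$$\|W_Gf_n-Wf\|_1\le\|f_n-f\|_1+4\|f\|_\infty\|W_G-W\|_\square\to0.$$
For any kernel $W$, conditioning on the first generation gives
$$\varphi_{k,t}=\exp(-tW1)\sum_{j\ge0}\frac{t^j}{j!}\sum_{\substack{k_1+\dots+k_j=k-1\\k_i\ge1}}\ \prod_{i=1}^jW\varphi_{k_i,t}.$$
By induction on $k$, the functions $\varphi_{k,t}$ of $W_G$ converge in $L^1$ to those of $W$. Also $W1\ge\rho/2$ almost everywhere, so (11) holds for $W$.

By Step 2 and dominated convergence using (15), $n\operatorname{Var}L_K$ converges to
$$\Sigma_K^2=2\iint_{0<s<t}\Big(\langle q_t^K,1-q_s^K\rangle+s\langle q_s^K,Wq_t^K\rangle-\frac s2\sum_{k+l\le K}\langle\varphi_{k,t},W\varphi_{l,t}\rangle\Big)ds\,dt,$$
where all functions now refer to $W$. By (11), the integrand is at most $(1+2t)\exp(1-\rho t/4)$ in absolute value, uniformly in $K$. Since $q_t^K\uparrow q_t$, we get $\Sigma_K^2\to\Sigma^2(W)$ as $K\to\infty$.

By Step 1, $\limsup_n|\sqrt n\,\sigma-\Sigma_K|\le CK^{-1/3}$, with $C$ independent of $K$. Hence $n\sigma^2\to\Sigma^2(W)$. The limit is positive and finite by (10).

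The last assertion of (c) now follows from (a) and (b), because a nondegenerate normal law depends continuously on its parameters in total variation. $\square$

## 6. Proof of Corollary 4

The graph $K_{a,b}$ is edge-transitive, so the first claim is Corollary 2(i).

The Laplacian spectral gap of $K_{a,b}$ is at least $\min(a,b)$. Hence (D) holds with $A=2$ and $\rho=\min(a,b)/(a+b)$.

For any $\alpha,\beta>0$, consider the two-type branching process in which a type 1 individual has Poisson$(\beta t)$ children of type 2, and a type 2 individual has Poisson$(\alpha t)$ children of type 1. Its extinction probabilities are $x_t$ and $y_t$. When $(\alpha,\beta)=(a/n,b/n)$, this is the process of $W_G$.

Give the two starting types the weights $\alpha$ and $\beta$. The graph $K_{i,j}$ has $i^{j-1}j^{i-1}$ spanning trees. So the total weight of the event that the progeny has $i$ individuals of type 1 and $j$ of type 2 is $(i+j)\zeta_{ij}(t)$, where
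$$\zeta_{ij}(t)=\frac{i^{j-1}j^{i-1}\alpha^i\beta^j}{i!\,j!}\,t^{i+j-1}\exp(-(\beta i+\alpha j)t)\qquad(i,j\ge1),$$
and $\zeta_{10}=\alpha\exp(-\beta t)$, $\zeta_{01}=\beta\exp(-\alpha t)$. These are the coagulation densities of [KOY]. Integrating term by term gives
$$\int_0^\infty\Big(\alpha\,\mathbb E\frac1{B_1(t)}+\beta\,\mathbb E\frac1{B_2(t)}\Big)dt=\sum_{i,j}\int_0^\infty\zeta_{ij}(t)\,dt=\mu_{\alpha/\beta}.\tag{16}$$
In particular $\mu(W_G)=\mu_{a/b}$, so the second claim is Theorem 3(b).

Multiplying $\alpha$ or $\beta$ by $1+\varepsilon$ stochastically increases $B_1$ and $B_2$. It therefore multiplies the left side of (16) by at most $1+\varepsilon$. It follows that $|\log\mu_\gamma-\log\mu_{\gamma'}|\le|\log\gamma-\log\gamma'|$. Under the hypotheses of (1), this gives $\mu_{a/b}=\mu_\gamma+o(N^{-1/2})$.

The kernels $W_G$ converge to the bipartite kernel $W$ with parts of measure $\alpha/(\alpha+\beta)$ and $\beta/(\alpha+\beta)$. Rescaling $s$ and $t$ by $\alpha+\beta$ shows that $\Sigma^2(W)=(\alpha+\beta)\Sigma^2_{\alpha,\beta}$. Since $n\sim(\alpha+\beta)N$, the third claim follows from Theorem 3(c). $\square$

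## References

[A] D. Aldous, *Weak concentration for first passage percolation times on graphs and general increasing set-valued processes*, arXiv:1604.06418.

[AB] M. Aizenman, D. Barsky, *Sharpness of the phase transition in percolation models*, Comm. Math. Phys. 108 (1987).

[BBS] S. Bhamidi, A. Budhiraja, A. Sakanaveeti, *Functional central limit theorems for microscopic and macroscopic functionals of inhomogeneous random graphs*, arXiv:2412.13672.

[BJR] B. Bollobás, S. Janson, O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Structures Algorithms 31 (2007).

[CFIJS] C. Cooper, A. Frieze, N. Ince, S. Janson, J. Spencer, *On the length of a random minimum spanning tree*, Combin. Probab. Comput. 25 (2016).

[CGS] L. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.

[CPU] T. Cacoullos, V. Papathanasiou, S. Utev, *Variational inequalities with examples and an application to the central limit theorem*, Ann. Probab. 22 (1994).

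[CS] S. Chatterjee, S. Sen, *Minimal spanning trees and Stein's method*, Ann. Appl. Probab. 27 (2017); arXiv:1307.1661.

[F] A. Frieze, *On the value of a random minimum spanning tree problem*, Discrete Appl. Math. 10 (1985).

[FM] A. Frieze, C. McDiarmid, *On random minimum length spanning trees*, Combinatorica 9 (1989).

[HV] J. Hladký, G. Viswanathan, *Random minimum spanning tree and dense graph limits*, arXiv:2310.11705.

[J] S. Janson, *The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph*, Random Structures Algorithms 7 (1995).

[KO] Y. Kovchegov, P. T. Otto, *Multidimensional Lambert–Euler inversion and vector-multiplicative coalescent processes*, arXiv:2107.13162.

[KOY] Y. Kovchegov, P. T. Otto, A. Yambartsev, *Cross-multiplicative coalescent processes and applications*, arXiv, February 2017.

[LP] G. Last, M. Penrose, *Poisson process Fock space representation, chaos expansion and covariance inequalities*, Probab. Theory Related Fields 150 (2011); arXiv:0909.3205.

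[W] J. Wästlund, *Evaluation of Janson's constant for the variance in the random minimum spanning tree problem*, Linköping Studies in Mathematics, 2005.
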